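# A short proof of the Ellenberg–Hall–Kowalski theorem on expansion and gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellenberg, Hall and Kowalski proved that in a family of covers of a curve whose Schreier graphs expand, the gonality tends to infinity. Hence almost all the covers have only finitely many points of any given degree. We prove their gonality bound directly, using the maximum modulus principle and the Cauchy–Schwarz inequality. The proof needs neither the Li–Yau inequality nor the Brooks–Burger comparison, and it gives an explicit constant.

## 1. Introduction

Let $U$ be a smooth connected complex algebraic curve, and let $S$ be a finite symmetric generating set of $\pi_1(U,x_0)$. A *cover* is a finite étale map $p:V\to U$ of degree $n\ge2$, with $V$ connected.

Path lifting makes each $s\in S$ a permutation $v\mapsto sv$ of the fibre $F=p^{-1}(x_0)\cong\pi_1(U)/\pi_1(V)$. The Cayley–Schreier graph of the cover has vertex set $F$ and Laplacian
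$$(\Delta u)(v)=\sum_{s\in S}\bigl(u(v)-u(sv)\bigr).$$
Let $\lambda(V)$ be the least nonzero eigenvalue of $\Delta$. The *gonality* $\gamma(V)$ is the least degree of a nonconstant rational function on $V$.

A family of covers $(U_i)$, of degrees $n_i$, is *esperantist* if $n_i\to\infty$ and there are constants $c>0$ and $A\ge0$ with
$$\lambda(U_i)\ge \frac{c}{(\log 2n_i)^{A}}\qquad\text{for all } i.$$
Here $n_i\to\infty$ means that only finitely many $i$ have $n_i$ below any given bound.

**Theorem A** (Ellenberg–Hall–Kowalski [EHK, Theorems 8 and 3]). *Let $(U_i)$ be an esperantist family of covers of $U$.*

1. *The gonality and the genus of $U_i$ tend to infinity, and $\gamma(U_i)\gg n_i/(\log 2n_i)^{2A}$.*
2. *Suppose that $U$ and the covers are defined over a number field $k\subset\mathbb C$. Then, for each $d\ge1$, the set $\bigcup_{[k_1:k]=d}U_i(k_1)$ is finite for all but finitely many $i$.*

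### Previous proofs

The proof of part 1 in [EHK] gives each cover its hyperbolic metric and combines three theorems.

* Kelner's theorem [Ke] bounds the spectral gap of a graph drawn on a surface of given genus.
* The Li–Yau inequality [LY], extended to surfaces with cusps in [Ab], bounds the gonality below in terms of the area and the first Laplace eigenvalue. Its proof uses a topological fixed-point argument.
* The Brooks–Burger theorem [Br, Bu] compares that eigenvalue with $\lambda(V)$. The version with cusps occupies Appendix A of [EHK] and relies on the Neumann spectrum of noncompact domains.

Kelner's theorem can be dropped, because hyperbolic area is multiplicative in covers. The other two theorems then give $\gamma(V)\gg_{U,S}n\lambda(V)$ for hyperbolic $U$. This is the simplest previous argument that I know. See [El] and [Ko, Chapter 5] for expositions of the method. Part 2 follows from part 1 by an argument of Frey [Fr] based on a theorem of Faltings [Fa].

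Other approaches to gonality treat special families of covers [CT, JSX], or use the graph of a degeneration in place of the Schreier graph [CKK]. They do not give Theorem A.

### What is new

We replace all three theorems by two elementary lemmas, and prove the following inequality directly.

Let $\Omega=\{z\in\mathbb C:|z|<2\}$. Call a path in $U$ *short* if it lies in $\psi(\{|z|\le1\})$ for some injective holomorphic map $\psi:\Omega\to U$. By compactness, each $s\in S$ is represented by a loop made of finitely many short paths, say $\ell_s\ge1$ of them. Put
$$L=\sum_{s\in S}\ell_s^2 .$$
This number does not depend on any cover.

**Theorem B.** *Every cover $V\to U$ of degree $n$ satisfies*
$$\gamma(V)\ \ge\ \frac{n\,\lambda(V)}{450\,L}.$$

As explained above, the order of magnitude follows from known results. What is new is the proof and the explicit constant. The constant in [EHK] involves a Neumann eigenvalue for which the authors note that they have no obvious estimate [EHK, §6.5].

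The idea is to use a rational function $f$ of degree $m$ itself as a test function on the graph. We truncate $|f|$ and restrict it to the fibre. After a Möbius transformation, the sum of its squared deviations from the mean is of order $n$. The sum of its squared differences along edges is $O(m)$, because $f$ covers the plane at most $m$ times.

The ingredients have classical sources. Making test functions from maps to the sphere goes back to Hersch and to Yang and Yau [YY], and for graphs to Spielman and Teng [ST]. Lemma 1 is the smallest-disc argument from Har-Peled's proof of the planar separator theorem [HP], which builds on earlier work on geometric separators. Lemma 2 is an instance of the length–area method, as in the Courant–Lebesgue lemma.

## 2. Proof of Theorem B

Let $R=\{w\in\mathbb C:1<|w|<2\}$, a ring of area $3\pi$. Define $\varphi:\mathbb P^1(\mathbb C)\to[0,1]$ by
$$\varphi(w)=\begin{cases}0&\text{if }|w|\le1,\\ |w|-1&\text{if }w\in R,\\ 1&\text{if }|w|\ge2\text{ or }w=\infty.\end{cases}$$

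**Lemma 1.** *Take a list of $n$ points of $\mathbb P^1(\mathbb C)$ in which each point occurs fewer than $n/18$ times. After a Möbius transformation, at least $n/18$ entries satisfy $|w|\le1$, and at least $n/2$ entries satisfy $|w|>2$.*

*Proof.* First move all the points into $\mathbb C$. Among the closed discs containing at least $n/18$ entries, choose one of least radius. It exists because each of the finitely many nonempty sublists has a smallest enclosing disc. Its radius is positive by hypothesis, so an affine map takes it to $\{|w|\le1\}$.

Cut the square $[-2,2]^2$ into nine squares of side $4/3$. Each lies in a closed disc of radius $2\sqrt2/3<1$, so each contains fewer than $n/18$ entries. Hence fewer than $n/2$ entries satisfy $|w|\le2$. ∎

**Lemma 2.** *Let $h$ be holomorphic and nowhere zero on $\Omega$, and let $|a|,|b|\le1$. Then*
$$\bigl(\varphi(h(b))-\varphi(h(a))\bigr)^2\le\frac{3\pi}{4}\iint_{h^{-1}(R)}|h'|^2\,dx\,dy .$$

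*Proof.* Put $\delta=|\varphi(h(b))-\varphi(h(a))|$ and fix $r\in(1,2)$. By the maximum modulus principle for $h$ and $1/h$, both $|h(a)|$ and $|h(b)|$ lie between the minimum and the maximum of $|h|$ on the circle $|z|=r$. Since $\varphi(w)$ is a nondecreasing function of $|w|$, the periodic Lipschitz function $q(\theta)=\varphi(h(re^{i\theta}))$ satisfies $\max q-\min q\ge\delta$.

Where $h(re^{i\theta})\in R$, we have $|q'(\theta)|\le r|h'(re^{i\theta})|$. Elsewhere $q$ takes an extreme value, $0$ or $1$, so $q'$ vanishes wherever it exists. Therefore
$$2\delta\le\int_0^{2\pi}|q'(\theta)|\,d\theta\le\int_0^{2\pi}\mathbf 1_R\bigl(h(re^{i\theta})\bigr)\,|h'(re^{i\theta})|\,r\,d\theta .$$
Integrating over $1<r<2$ and applying Cauchy–Schwarz gives
$$2\delta\le\iint_{R\cap h^{-1}(R)}|h'|\,dx\,dy\le\Bigl(3\pi\iint_{h^{-1}(R)}|h'|^2\,dx\,dy\Bigr)^{1/2}.\qquad∎$$

*Proof of Theorem B.* Let $f$ be a rational function on $V$ of degree $m=\gamma(V)$, and write $\lambda=\lambda(V)$. We must show that $n\lambda\le450Lm$. Since $\lambda\le2|S|\le2L$, this is clear if $m\ge n/18$. So assume $m<n/18$.

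**Step 1: the test function.** The function $f$ takes each value at most $m$ times, so Lemma 1 applies to the list $(f(v))_{v\in F}$. Compose $f$ with the resulting Möbius transformation, which does not change its degree, and put $u=\varphi\circ f$.

Then $u=0$ on at least $n/18$ points of $F$, and $u=1$ on at least $n/2$. If $\bar u$ is the mean of $u$ on $F$, then
$$\sum_{v\in F}\bigl(u(v)-\bar u\bigr)^2=\frac1n\sum_{\{v,v'\}\subset F}\bigl(u(v)-u(v')\bigr)^2\ge\frac1n\cdot\frac n{18}\cdot\frac n2=\frac n{36}.\tag{1}$$

**Step 2: one short path.** Let $\sigma$ be a short path, and let $\delta_1,\dots,\delta_n$ be the changes in $u$ from start to end along its $n$ lifts. We claim that
$$\sum_{j=1}^n\delta_j^2\le25m.\tag{2}$$

Take $\psi$ as in the definition of a short path. Then $\sigma$ runs from $\psi(a)$ to $\psi(b)$, with $|a|,|b|\le1$. Since $\psi(\Omega)$ is simply connected, $\psi$ lifts to $n$ injective holomorphic maps $\psi_j:\Omega\to V$ with disjoint images. Put $h_j=f\circ\psi_j$, so that
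$$\delta_j=\varphi(h_j(b))-\varphi(h_j(a)).$$

Taken together, the functions $h_j$ take each value at most $m$ times. So at most $2m$ of them have a zero or a pole, and for these we use $\delta_j^2\le1$. For the same reason, the change of variables formula gives
$$\sum_j\iint_{h_j^{-1}(R)}|h_j'|^2\,dx\,dy\le m\cdot\operatorname{area}(R)=3\pi m .$$
Applying Lemma 2 to those $h_j$ with no zero or pole, we obtain
$$\sum_j\delta_j^2\le2m+\frac{3\pi}4\cdot3\pi m\le25m .$$

**Step 3: the Rayleigh quotient.** The loop representing $s\in S$ consists of $\ell_s$ short paths. So $u(sv)-u(v)$ is a sum of $\ell_s$ changes in $u$, one along a lift of each of these paths. As $v$ runs through $F$, each lift of each of these paths is used exactly once. By Cauchy–Schwarz and (2),
$$\sum_{v\in F}\bigl(u(sv)-u(v)\bigr)^2\le25m\,\ell_s^2 .$$

The graph is connected, so the kernel of $\Delta$ consists of the constants. With (1), this gives
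$$\frac{n\lambda}{36}\le\lambda\sum_{v\in F}\bigl(u(v)-\bar u\bigr)^2\le\langle\Delta u,u\rangle=\frac12\sum_{s\in S}\sum_{v\in F}\bigl(u(sv)-u(v)\bigr)^2\le\frac{25}{2}Lm .$$
Hence $n\lambda\le450Lm$. ∎

## 3. Proof of Theorem A

**Part 1.** Theorem B gives
$$\gamma(U_i)\ge\frac{c}{450L}\cdot\frac{n_i}{(\log2n_i)^A}\longrightarrow\infty .$$
Since $\log2n_i>1$, this implies the stated bound with exponent $2A$. By Riemann–Roch, a curve of genus $g$ has gonality at most $g+1$, so the genus also tends to infinity.

**Part 2.** We use the same arithmetic input as [EHK].

**Faltings's theorem** [Fa, Theorem 1]. *Let $W$ be a closed subvariety of an abelian variety, both defined over a number field $k$. If $W_{\bar k}$ contains no translate of a nonzero abelian subvariety, then $W(k)$ is finite.*

The next deduction is due to Frey [Fr]; see also Abramovich and Harris [AH]. We include its proof for completeness.

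**Lemma 3.** *Let $X$ be a smooth projective geometrically connected curve over a number field $k\subset\mathbb C$. If $\gamma(X_{\mathbb C})>2d$, then $X$ has only finitely many closed points of degree at most $d$.*

*Proof.* The hypothesis implies:

$(*)$ Linearly equivalent effective divisors of degree at most $2d$ on $X_{\bar k}$ are equal.

Fix $e\le d$ such that $X$ has a closed point $P_0$ of degree $e$. In the Jacobian of $X$, let $W$ be the closed subvariety of classes $[D-P_0]$ with $D$ effective of degree $e$. By $(*)$, the map $P\mapsto[P-P_0]$ injects the closed points of degree $e$ into $W(k)$. It remains to check the hypothesis of Faltings's theorem.

Suppose that $x+B\subset W_{\bar k}$, where $B$ is an abelian subvariety. For $b\in B(\bar k)$, write $x+b=[D_b-P_0]$ with $D_b$ effective of degree $e$. Then $D_b+D_{-b}$ is linearly equivalent to $2D_0$, hence equal to it by $(*)$. Thus $0\le D_b\le2D_0$. This leaves finitely many possibilities for $D_b$, and so for $b$. Therefore $B=0$. ∎

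Apply Lemma 3 to the smooth projective model of $U_i$. By Theorem B, the set $\bigcup_{[k_1:k]=d}U_i(k_1)$ is finite as soon as
$$n_i\,\lambda(U_i)>900\,L\,d.\tag{3}$$
In an esperantist family, (3) holds for all but finitely many $i$. This proves Theorem A. ∎

We have taken the covers to be geometrically connected, as is implicit in [EHK]. If $U_i$ is only connected over $k$, apply Theorem B to the complex component containing the base point, and Lemma 3 over the field of constants of $U_i$.

## 4. Remarks

These remarks are not used in the proof.

**An explicit case.** Let $U=\mathbb C\setminus\{0,1\}$ and $x_0=1/2$. Let $S$ consist of the circles of radius $1/2$ about $0$ and $1$, with both orientations. Cut each circle into seven equal arcs. Each arc lies within $\pi/14<1/4$ of its midpoint $w_0$, and $z\mapsto w_0+z/4$ maps $\Omega$ into $U$. So the arcs are short, and we may take $L=4\cdot7^2$. Every Belyi cover of degree $n$ therefore satisfies
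$$\gamma(V)\ge \frac{n\lambda(V)}{88200}.$$

**Sharpness.** Since $\gamma(V)\le n\gamma(U)$, Theorem B has the right order of magnitude for expander families. By (3), part 2 of Theorem A needs only $n_i\lambda(U_i)\to\infty$. A positive lower bound on $n_i\lambda(U_i)$ would not suffice. Indeed, multiplication by $N$ on an elliptic curve of positive rank has degree $n=N^2$ and, for the standard generators, $\lambda=4\sin^2(\pi/N)\ge16/n$. All these covers have infinitely many rational points.

**The arithmetic input.** Any proof of part 2 also proves the Mordell conjecture, so some input of that strength is unavoidable.

To see this, suppose that a smooth projective curve $C_0/k$ of genus at least $2$ has infinitely many rational points. Given such a curve $C_j$, of genus $g_j$, embed it in its Jacobian $J$. By the weak Mordell–Weil theorem, some coset $a+2J(k)$ contains infinitely many points of $C_j(k)$. Let $C_{j+1}$ be the preimage of $C_j$ under $x\mapsto a+2x$. Then $C_{j+1}(k)$ is infinite.

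Put $G_j=\pi_1(C_j(\mathbb C))$ and $n_j=[G_0:G_j]$. By Riemann–Hurwitz, $n_j\le g_j$. The subgroup $G_{j+1}$ is characteristic in $G_j$, with quotient $(\mathbb Z/2)^{2g_j}$. By Schreier's lemma, $G_j$ is generated by words of length less than $2n_j$ in a fixed symmetric generating set $S$ of $G_0$. So the Cayley graph of $G_0/G_{j+1}$ has diameter at most
$$n_j+4g_jn_j\le5g_j^2\le5(\log n_{j+1})^2 .$$
A Cayley graph satisfies $\lambda\ge1/(|S|\operatorname{diam}^2)$ [DS, Corollary 1]. Hence $(C_j)_{j\ge1}$ is esperantist, which contradicts part 2 with $d=1$.

## References

[Ab] D. Abramovich, *A linear lower bound on the gonality of modular curves*, Internat. Math. Res. Notices 1996, no. 20, 1005–1011.

[AH] D. Abramovich and J. Harris, *Abelian varieties and curves in $W_d(C)$*, Compositio Math. 78 (1991), 227–238.

[Br] R. Brooks, *The spectral geometry of a tower of coverings*, J. Differential Geom. 23 (1986), 97–107.

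[Bu] M. Burger, *Estimation de petites valeurs propres du laplacien d'un revêtement de variétés riemanniennes compactes*, C. R. Acad. Sci. Paris Sér. I 302 (1986), 191–194.

[CKK] G. Cornelissen, F. Kato and J. Kool, *A combinatorial Li–Yau inequality and rational points on curves*, Math. Ann. 361 (2015), 211–258.

[CT] A. Cadoret and A. Tamagawa, *A uniform open image theorem for $\ell$-adic representations, II*, Duke Math. J. 162 (2013), 2301–2344.

[DS] P. Diaconis and L. Saloff-Coste, *Comparison techniques for random walk on finite groups*, Ann. Probab. 21 (1993), 2131–2156.

[EHK] J. S. Ellenberg, C. Hall and E. Kowalski, *Expander graphs, gonality, and variation of Galois representations*, Duke Math. J. 161 (2012), 1233–1275; arXiv:1008.3675.

[El] J. S. Ellenberg, *Superstrong approximation for monodromy groups*, in *Thin groups and superstrong approximation*, MSRI Publications 61; arXiv:1210.3757.

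[Fa] G. Faltings, *Diophantine approximation on abelian varieties*, Ann. of Math. 133 (1991), 549–576.

[Fr] G. Frey, *Curves with infinitely many points of fixed degree*, Israel J. Math. 85 (1994), 79–83.

[HP] S. Har-Peled, *A simple proof of the existence of a planar separator*, arXiv:1105.0103.

[JSX] Z. Ji, J. Song and J. Xie, *A geometric approach to the uniform boundedness of $\ell$-primary torsion points*, arXiv:2601.15089.

[Ke] J. A. Kelner, *Spectral partitioning, eigenvalue bounds, and circle packings for graphs of bounded genus*, SIAM J. Comput. 35 (2006), 882–902.

[Ko] E. Kowalski, *An introduction to expander graphs*, Cours Spécialisés 26, Soc. Math. France, 2019.

[LY] P. Li and S.-T. Yau, *A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces*, Invent. Math. 69 (1982), 269–291.

[ST] D. A. Spielman and S.-H. Teng, *Spectral partitioning works: planar graphs and finite element meshes*, Linear Algebra Appl. 421 (2007), 284–305.

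[YY] P. C. Yang and S.-T. Yau, *Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980), 55–63.
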